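\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\um}{\underline{m}}
\newcommand{\Rg}{R^{\mathrm g}}

\begin{document}
\title{A short proof of the necessary and sufficient condition for CLT\\ of linear spectral statistics of sample correlation matrices}
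\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be the sample correlation matrix of a $p\times n$ array of independent copies of a centered variable $\xi$ of variance one, with $n/p\to\phi\in(0,\infty)$. A theorem of Li, Pan, Xie and Zhou states that the linear spectral statistics (LSS) of $R$ obey the central limit theorem (CLT) of the light-tailed case exactly when $t^3\P(|\xi|>t)\to0$. We give a short proof of both directions. (i) For sufficiency, we replace the normalized rows by Gaussian ones, one at a time. The Efron--Stein inequality shows that the heavy tails cost $O(n^3\delta_n^2)$ in total, where $\delta_n=\E\min(1,\xi^4/n^2)$, and this tends to zero under the tail condition. The same comparison rules out outlying eigenvalues. (ii) For necessity, we bound two moments of $\tr R^2$. The proof uses no local law and no regular variation, and the only random matrix theorems it quotes concern Gaussian Wishart matrices. We also correct the printed formulas for the limiting mean and variance.
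\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Problem motivation and related studies}

Many tests of independence in high dimension are based on a sum $\sum_if(\lambda_i)$ over the eigenvalues of a sample covariance or correlation matrix. For covariance matrices, Bai and Silverstein \cite{BS04} proved a CLT for such sums under a fourth moment assumption. For correlation matrices, Jiang \cite{Jiang} found the limiting spectral distribution, and CLTs with a finite fourth moment were obtained in \cite{GHPY,YZZ}. For i.i.d.\ data the limit does not involve the fourth moment, which suggests that the assumption can be weakened.

Heiny and Parolya \cite{HP} weakened it for the log-determinant, allowing symmetric entries with regularly varying tails of index $\alpha\in(3,4)$. Li, Pan, Xie and Zhou \cite{LPXZ} then treated analytic test functions without symmetry, and identified $t^3\P(|\xi|>t)\to0$ as the exact condition. Their proof resamples the entries, establishes local laws for a Gaussian divisible model, transfers them by a Green function comparison, and concludes with cumulant expansions. Later work has studied the log-determinant \cite{LLXZ}, the statistic $\tr R^2$ on both sides of the threshold \cite{CPW,HHS}, and the extreme eigenvalues \cite{LPZZ,LLLXZ}. For general test functions we know of no proof other than that of \cite{LPXZ}.

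This paper derives the theorem from Lindeberg's replacement argument and a few elementary moment bounds. Section \ref{sec:model} states the results, and Section \ref{sec:strategy} explains the method and its sources.

\subsection{Matrix model and main results}\label{sec:model}

Let $X_1,\dots,X_p\in\mathbb R^n$ be the rows of a $p\times n$ data matrix $X$, and put
\[
Y_j=\frac{X_j}{\|X_j\|},\qquad R=\sum_{j=1}^pY_jY_j^\top .
\]
This $n\times n$ matrix is the one studied in \cite{LPXZ}. It has the same nonzero eigenvalues as the $p\times p$ matrix of sample correlations $Y_j^\top Y_k$. If $X_j=0$, which has exponentially small probability, we set $Y_j=n^{-1/2}\one$, where $\one=(1,\dots,1)^\top$.

\subsubsection{Main assumptions}

\begin{assumption}\label{ass:X}
The entries of $X$ are independent copies of a real variable $\xi$ with $\E\xi=0$ and $\E\xi^2=1$.
\end{assumption}

\begin{assumption}\label{ass:phi}
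The dimension $p=p(n)$ is defined for all large $n$, and $n/p\to\phi\in(0,\infty)$.
\end{assumption}

The tail condition is
\begin{equation}\label{eq:tail}
\lim_{t\to\infty}t^3\,\P(|\xi|>t)=0 .
\end{equation}

\subsubsection{Main results}

Write $c_n=p/n$, $c=1/\phi$ and $\lambda_\pm=(1\pm\sqrt c)^2$. The Mar\v cenko--Pastur law in the normalization of $R$ is
\[
\nu_c(\dd x)=(1-c)_+\,\delta_0(\dd x)+\frac{\sqrt{((\lambda_+-x)(x-\lambda_-))_+}}{2\pi x}\,\dd x ,
\]
and it has mean $c$. Let $J=[\lambda_-,\lambda_+]$ if $\phi<1$, and $J=[0,\lambda_+]$ if $\phi\ge1$. Call a Borel function $f:\mathbb R\to\mathbb R$ \emph{admissible} if it is analytic on a neighborhood of $J$. For such $f$ define
\[
\hat f_k=\frac1\pi\int_0^\pi f(1+c+2\sqrt c\cos\theta)\cos(k\theta)\,\dd\theta ,
\]
\begin{equation}\label{eq:constants}
a_f=n\int f\,\dd\nu_{c_n}-\hat f_2+\sum_{k\ge2}\hat f_{2k},\qquad
\sigma_f^2=2\sum_{k\ge2}k\hat f_k^{\,2}.
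\end{equation}
Note that $\sigma_f>0$ unless $f$ is affine on $J$.

\begin{theorem}[CLT for LSS]\label{thm:clt}
Suppose that Assumptions \ref{ass:X} and \ref{ass:phi} and condition \eqref{eq:tail} hold. Then, for every admissible $f$,
\begin{equation}\label{eq:clt}
\tr f(R)-a_f\xrightarrow{D}\mathrm N(0,\sigma_f^2).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:iff}
Under Assumptions \ref{ass:X} and \ref{ass:phi}, the following are equivalent.
\begin{itemize}
\item[(i)] The tail condition \eqref{eq:tail} holds.
\item[(ii)] The CLT \eqref{eq:clt} holds for every admissible $f$.
\item[(iii)] There are constants $b_n$ such that $\tr R^2-b_n\xrightarrow{D}\mathrm N(0,4c^2)$.
\end{itemize}
\end{theorem}

\begin{remark}
These results cover the two main theorems of \cite{LPXZ}, Theorems 1.5 and 1.6. A regularly varying tail of index $\alpha>3$ satisfies \eqref{eq:tail}, and the test functions of \cite{LPXZ} are admissible. We do not need their assumptions of regular variation and $\phi\ne1$. The local laws of that paper are separate results, which we neither use nor reprove.
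\end{remark}

\begin{remark}[The constants]
The limiting mean and variance are described in \cite{LPXZ} as those of the finite fourth moment case, and this is what we prove. They are also displayed there as contour integrals, but the displays in the arXiv version need correction. For example, when $f(x)=x$ and $\phi=n/p>1$, the displayed centering equals $2-p$, whereas $\tr R=p$. In the notation of Section \ref{sec:wishart}, the contour form of our centering is
\[
a_f=n\int f\,\dd\nu_{c_n}-\frac1{2\pi\ii}\oint f(z)\,\frac{c\kappa^3(2c\kappa^2-1)}{(1-c\kappa^2)^2}\,\dd z .
\]
The displayed variance becomes our $\sigma_f^2$ if $m$ is read as the Stieltjes transform of $\nu_c$ and the factor $1/(z_1(1+\phi^{-1}\um(z_1)))$ is replaced by $-\kappa'(z_1)/\kappa(z_1)$. Indeed, the derivative in that display then equals $\partial_{z_2}\sum_{k\ge2}w(z_1)^kw(z_2)^k$. As a check on \eqref{eq:constants}, the function $f(x)=x^2$ gives $a_f=p+p^2/n-c$ and $\sigma_f^2=4c^2$, in agreement with Schott's theorem \cite{Schott}.
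\end{remark}

\subsection{Proof strategies}\label{sec:strategy}

Self-normalization couples the coordinates within a row, but different rows remain independent. We therefore work with whole rows. The tail enters through
\[
\delta_n=\E\min(1,\xi^4/n^2).
\]

(1) \textit{Row replacement.} Let $B$ be the sum of all but one of the projections, $G$ its resolvent, and $\by$ the remaining row. The statistic $\tr f(B+\by\by^\top)$ depends on $\by$ only through the forms $\by^\top G(z)\by$. Since there are $p$ rows, it suffices to show that the first two moments of these forms are universal, and that the centered third moment is negligible, up to errors $o(1/n)$. The off-diagonal part of the form is close to a form in independent variables, whose covariance is the same for every $\xi$. The diagonal part has variance at most $C\delta_n\sum_i|G_{ii}-n^{-1}\tr G|^2$, and the Efron--Stein inequality bounds the expectation of this sum by $Cn^2\delta_n$. Over all rows, the diagonal parts thus cost $O(n^3\delta_n^2)$. Condition \eqref{eq:tail} makes this tend to zero. No self-consistent equation is needed in this step.

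(2) \textit{Outliers.} The comparison holds for smooth test functions and requires no knowledge of the spectrum. Applied to a function that vanishes near $J$ and equals one farther away, it shows that $R$ has no outliers. So no separate analysis of extreme eigenvalues is needed.

(3) \textit{Gaussian data.} Here the lengths of the rows are independent of their directions. A second order expansion in the lengths reduces the CLT to the one for Wishart matrices.

(4) \textit{Necessity.} The variance of the main part of $\tr R^2$ is a sum of squares. A lower bound follows by discarding terms, so odd mixed moments need not be estimated. A fourth moment bound turns convergence in distribution into convergence of this variance.

Several ingredients come from earlier work. For Lindeberg's method in random matrix theory see \cite{Chatterjee}, for its use on whole vectors see \cite{Yaskov}, and for CLTs proved by comparison with the Gaussian case see \cite{LP,BLP}. Leave-one-out estimates for sums of independent rank-one matrices are standard; see \cite{GLPP}. The splitting of a self-normalized form into diagonal and off-diagonal parts is used in \cite{HP,LPXZ}, and Lemma \ref{lem:moments}(i) is due to Gin\'e, G\"otze and Mason \cite{GGM}. Excluding outliers with a smooth test function is an idea of Haagerup and Thorbj\o rnsen \cite{HT}; sharper results on the outliers of $R$ are in \cite{LPZZ,LLLXZ}. The conclusion of step (3) is known \cite{GHPY,YZZ}, and we include a derivation in order to fix the constants. The use of $\tr R^2$ to locate the threshold comes from \cite{LPXZ}, and its moments are studied for regularly varying entries in \cite{CPW,HHS}. Our contribution is the observation that row replacement and the Efron--Stein bound reach the exact threshold, together with the resulting short proof.

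\subsection{Organization}

Section \ref{sec:pre} states three lemmas and the facts about Wishart matrices that we quote. Section \ref{sec:steps} states three propositions and deduces the theorems from them. Section \ref{sec:app} proves all the lemmas and propositions.

\subsection{Convention}

We write $\|\cdot\|$ for the Euclidean or operator norm, and $\|\cdot\|_r$ for the $L^r$ norm of a random variable. The transpose $\top$ involves no conjugation, and $A^\circ$ is the matrix $A$ with its diagonal set to zero. For $z\in\mathbb C$ we put $\eta=|\operatorname{Im}z|$. Constants $C$ and the rates in $o(\cdot)$ may depend on the laws of the entries, the sequence $p(n)$, the test function and the argument of a characteristic function, but on nothing else unless stated. Contours are positively oriented.

\section{Preliminaries}\label{sec:pre}

\subsection{Self-normalized random variables}

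Let $\bx=(x_i)$ and $\by=(y_i)$ be distributed as $X_1$ and $Y_1$, with $\by$ the normalization of $\bx$. The coordinates of $\by$ are exchangeable, and $\E y_i^2=1/n$. Dominated convergence gives $n\delta_n\to0$, because $\min(n,\xi^4/n)\le\xi^2$. Under \eqref{eq:tail} we have moreover
\begin{equation}\label{eq:delta}
\E|\xi|^{5/2}<\infty,\qquad
\delta_n=\frac1{n^2}\int_0^{\sqrt n}4t^3\,\P(|\xi|>t)\,\dd t=o(n^{-3/2}).
\end{equation}

\begin{lemma}\label{lem:moments}
Under Assumption \ref{ass:X},
\begin{itemize}
\item[(i)] $\beta:=\E y_1y_2=o(n^{-2})$;
\item[(ii)] $\E|\ba^\top\by|^4\le C\delta_n\|\ba\|^4$ for all $\ba\in\mathbb C^n$. In particular, $\E y_1^4\le C\delta_n$.
\end{itemize}
\end{lemma}

\begin{lemma}[Quadratic forms]\label{lem:quad}
Suppose that Assumption \ref{ass:X} and \eqref{eq:tail} hold. For a complex matrix $A=A^\top$ with $\|A\|\le1$, put
\[
q=\by^\top A\by-n^{-1}\tr A,\qquad \tilde q=n^{-1}\bx^\top A^\circ\bx .
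\]
Then, uniformly in $A$,
\[
\E q=o(n^{-1}),\qquad \|\tilde q\|_{5/2}\le Cn^{-1/2},\qquad
\E|q-\tilde q|^2\le C\delta_n\sum_{i=1}^n|A_{ii}-n^{-1}\tr A|^2+o(n^{-1}).
\]
\end{lemma}

\subsection{Green functions}

Let $B$ be real symmetric and nonnegative definite, and let $G=(B-z)^{-1}$ for nonreal $z$. Then $G=G^\top$ and $\|G\|\le1/\eta$. For real vectors $v$,
\begin{equation}\label{eq:SM}
(B+vv^\top-z)^{-1}=G-\frac{Gvv^\top G}{1+v^\top Gv}.
\end{equation}
If $\zeta=\int(\lambda-z)^{-1}\mu(\dd\lambda)$ for a probability measure $\mu$ on $[0,\infty)$, then $1+\zeta$ lies in the same open half-plane as $z$, and
\begin{equation}\label{eq:denominator}
|1+\zeta|\ge\eta/|z| .
\end{equation}
The bound holds because $\operatorname{Im}(z\zeta)$ is zero or has the sign of $\operatorname{Im}z$. It applies to $n^{-1}\tr G$, to $v^\top Gv$ when $\|v\|=1$, and to their convex combinations.

\begin{lemma}[Diagonal entries]\label{lem:diag}
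Fix two laws satisfying Assumption \ref{ass:X}, and let $\delta_n$ be the larger of the two corresponding quantities. Let $B=\sum_j\by_j\by_j^\top$ be a sum over at most $p$ independent self-normalized vectors, each built from one of these laws. Then, under Assumption \ref{ass:phi},
\[
\E\sum_{i=1}^n|G_{ii}-n^{-1}\tr G|^2\le Cn^2\delta_n|z|^2\eta^{-6}.
\]
\end{lemma}

\subsection{Wishart matrices}\label{sec:wishart}

Let $m$ be the Stieltjes transform of $\nu_c$ and $\um=\phi m-(1-\phi)/z$ its companion. They satisfy the Mar\v cenko--Pastur equations
\[
z=-\frac1m+\frac c{1+m}=-\frac1{\um}+\frac1{1+c\um}.
\]
For $z\notin[\lambda_-,\lambda_+]$, define $w=w(z)$ by $z=1+c+\sqrt c\,(w+w^{-1})$ and $|w|<1$. Both $m/(1+m)$ and $\um/(1+c\um)$ solve $z=1+c-c\kappa-\kappa^{-1}$ and vanish at infinity. Hence
\begin{equation}\label{eq:kappa}
\kappa:=\frac m{1+m}=\frac{\um}{1+c\um}=-\frac w{\sqrt c},\qquad \kappa'=\frac{\kappa^2}{1-c\kappa^2}.
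\end{equation}

We quote the following classical results. Part (i) is contained in \cite[Theorems 3.6 and 5.11]{BSbook}. Part (ii) is the real Gaussian case of \cite[Theorem 1.1]{BS04}, with dimension $n$, sample size $p$ and population covariance $c_nI$.

\begin{theorem}\label{thm:wishart}
Let $Z$ be an $n\times p$ matrix of independent standard normal variables, put $W=n^{-1}ZZ^\top$, and suppose that Assumption \ref{ass:phi} holds.
\begin{itemize}
\item[(i)] The empirical spectral distribution of $W$ tends weakly to $\nu_c$ in probability. Each neighborhood of $J$ contains the spectrum of $W$ with probability tending to one.
\item[(ii)] For admissible $f$, the variable $\tr f(W)-n\int f\,\dd\nu_{c_n}$ is asymptotically normal with mean and variance
\[
M_f=-\frac1{2\pi\ii}\oint\frac{c\kappa^3f(z)}{(1-c\kappa^2)^2}\,\dd z,\qquad
V_f=-\frac1{2\pi^2}\oint\!\oint\frac{f(z_1)f(z_2)\um'(z_1)\um'(z_2)}{(\um(z_1)-\um(z_2))^2}\,\dd z_1\dd z_2 .
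\]
The contours surround $J$ within the domain of analyticity of $f$, and the two contours in $V_f$ are disjoint.
\end{itemize}
\end{theorem}

These integrals are easy to evaluate in the variable $w$. By \eqref{eq:kappa} and M\"obius invariance,
\[
\frac{c\kappa^3\,\dd z}{(1-c\kappa^2)^2}=\frac{w\,\dd w}{1-w^2},\qquad
\frac{\dd\um_1\,\dd\um_2}{(\um_1-\um_2)^2}=\frac{\dd w_1\,\dd w_2}{(w_1-w_2)^2}.
\]
Shrink the contours to ellipses around $[\lambda_-,\lambda_+]$. These correspond to clockwise circles $|w|=r<1$, on which $f(z)=\sum_{k\in\mathbb Z}\hat f_{|k|}w^k$. Termwise integration gives
\begin{equation}\label{eq:chebyshev}
M_f=\sum_{k\ge1}\hat f_{2k},\qquad V_f=2\sum_{k\ge1}k\hat f_k^{\,2},\qquad
\frac1{2\pi\ii}\oint f'(z)w^k\,\dd z=k\hat f_k\quad(k\ge1).
\end{equation}

\section{Main steps of the proof}\label{sec:steps}

Assumptions \ref{ass:X} and \ref{ass:phi} are in force from now on.

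\subsection{Row replacement}

The first proposition carries all the work on heavy tails in Theorem \ref{thm:clt}. Its proof is in Section \ref{app:compare}.

\begin{proposition}\label{prop:compare}
Let $R$ and $R'$ be built from two entry laws that both satisfy Assumption \ref{ass:X} and \eqref{eq:tail}. Let $f\in C^\infty(\mathbb R)$ be real, with $f'$ compactly supported. Then, for each $t\in\mathbb R$,
\[
\E e^{\ii t\tr f(R)}-\E e^{\ii t\tr f(R')}\longrightarrow0 .
\]
\end{proposition}

\subsection{Gaussian data and the universal CLT}

Let $\Rg$ be the matrix $R$ built from $X=Z^\top$, with $Z$ as in Theorem \ref{thm:wishart}. The next proposition is proved in Section \ref{app:gauss}.

\begin{proposition}\label{prop:gauss}
Theorem \ref{thm:wishart}(i) also holds for $\Rg$. Moreover, for admissible $f$,
\[
\tr f(\Rg)=\tr f(W)-\frac{\hat f_1}{\sqrt c}\,(\tr W-p)-2\hat f_2+o_{\P}(1).
\]
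\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Put $g(x)=f(x)-\hat f_1x/\sqrt c$. Then $\hat g_1=0$, and $\hat g_k=\hat f_k$ for $k\ge2$. Since $n\int x\,\dd\nu_{c_n}=p$, Proposition \ref{prop:gauss} reads
\[
\tr f(\Rg)-n\int f\,\dd\nu_{c_n}=\tr g(W)-n\int g\,\dd\nu_{c_n}-2\hat f_2+o_{\P}(1).
\]
Theorem \ref{thm:wishart}(ii) and \eqref{eq:chebyshev} now give \eqref{eq:clt} for $\Rg$.

Choose a bounded open interval $\mathcal U\supset J$ and a function $f_0\in C_c^\infty(\mathbb R)$ that agrees with $f$ on $\mathcal U$. Let $\varphi\ge0$ be smooth, equal to $0$ near $J$ and equal to $1$ outside $\mathcal U$. With probability tending to one, $\tr\varphi(\Rg)=0$. Proposition \ref{prop:compare} therefore gives $\tr\varphi(R)\to0$ in probability. An eigenvalue outside $\mathcal U$ would force $\tr\varphi(R)\ge1$, so the spectrum of $R$ lies in $\mathcal U$ with probability tending to one.

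We may thus replace $f$ by $f_0$ in both $\tr f(R)$ and $\tr f(\Rg)$. By Proposition \ref{prop:compare}, the characteristic functions of $\tr f_0(R)-a_f$ and $\tr f_0(\Rg)-a_f$ have the same limit. This proves \eqref{eq:clt}.
\end{proof}

\subsection{The critical condition}

The last proposition does not assume \eqref{eq:tail}. It is proved in Section \ref{app:schott}.

\begin{proposition}\label{prop:schott}
There are centered variables $T_n$ such that $\tr R^2-\E\tr R^2=T_n+o_{\P}(1)$ and, with $s_n^2=\E T_n^2$,
\begin{equation}\label{eq:schott}
s_n^2\ge4c^2+2np(p-1)\big(\E y_1^4-n^{-2}\big)^2+o(1),\qquad \E T_n^4\le Cs_n^4 .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Theorem \ref{thm:clt} shows that (i) implies (ii). Taking $f(x)=x^2$ shows that (ii) implies (iii).

Assume (iii), and let $T_n'$ be an independent copy of $T_n$. Then $T_n-T_n'\xrightarrow{D}\mathrm N(0,8c^2)$. Pass to any subsequence on which $s_n\to s\in[2c,\infty]$. On it, $(T_n-T_n')/s_n$ converges in distribution to $\mathrm N(0,8c^2/s^2)$, which is the point mass at zero if $s=\infty$. These variables have variance $2$ and bounded fourth moments, so $8c^2/s^2=2$ by uniform integrability. Hence $s_n^2\to4c^2$ along the full sequence, and \eqref{eq:schott} gives $\E y_1^4=o(n^{-3/2})$.

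By Markov's inequality, $\sum_{i\ge2}x_i^2\le2n$ with probability at least $1/2$. If also $x_1^2>n$, then $y_1^2\ge1/3$. Therefore
\[
\P(|\xi|>\sqrt n)\le18\,\E y_1^4=o(n^{-3/2}).
\]
Since the tail is monotone, \eqref{eq:tail} follows.
\end{proof}

\section{Appendix}\label{sec:app}

\subsection{Proofs of the results in Section \ref{sec:pre}}

Put $\rho=\sum_{i\ge3}x_i^2$ and $\mathcal E=\{\rho\ge n/2\}$. As $\lambda\downarrow0$ we have $\E e^{-\lambda\xi^2}=1-\lambda+o(\lambda)$. Fixing a small $\lambda>0$, we obtain
\begin{equation}\label{eq:event}
\P(\mathcal E^c)\le e^{\lambda n/2}\big(\E e^{-\lambda\xi^2}\big)^{n-2}\le Ce^{-n/C}.
\end{equation}

\subsubsection{Proof of Lemma \ref{lem:moments}}

(i) Condition on $\rho\ge n/2$, and write $u=x_1^2$, $v=x_2^2$. Since $x_1$ and $x_2$ are independent and centered, terms that do not involve both $u$ and $v$ can be added freely:
\[
\E[y_1y_2\mid\rho]=\E\Big[x_1x_2\Big(\frac1{\rho+u+v}-\frac1{\rho+u}-\frac1{\rho+v}+\frac1\rho\Big)\,\Big|\,\rho\Big].
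\]
The expression in parentheses is nonnegative and equals
\[
\frac{uv\,(2\rho+u+v)}{\rho(\rho+u)(\rho+v)(\rho+u+v)}\le\frac2\rho\cdot\frac u{\rho+u}\cdot\frac v{\rho+v}.
\]
Also $|x_1|\,u/(\rho+u)\le\rho^{-1/2}x_1^2\min(1,|x_1|/\sqrt\rho)$. Hence
\[
|\beta|\le\frac8{n^2}\Big(\E\big[\xi^2\min(1,|\xi|\sqrt{2/n})\big]\Big)^2+\P(\mathcal E^c)=o(n^{-2})
\]
by dominated convergence.

(ii) Let $\|\ba\|=1$. Let $\chi_i$ be the indicator of $|x_i|>\sqrt n$, and put $\bar x_i=(1-\chi_i)x_i$. On $\mathcal E$, the Cauchy--Schwarz inequality and $\|\by\|=1$ give
\[
|\ba^\top\by|\le\sqrt{2/n}\,\Big|\sum_ia_i\bar x_i\Big|+\Big(\sum_i|a_i|^2\chi_i\Big)^{1/2}.
\]
The last term is at most one, so its fourth moment is at most its second moment, which is $\P(|\xi|>\sqrt n)\le\delta_n$.

Next, $|\E\bar x_i|=|\E\chi_ix_i|\le n^{-1/2}$, so $\sum_ia_i\bar x_i$ has mean of modulus at most one. Expanding the fourth moment of the centered sum gives
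\[
\E\Big|\sum_ia_i\bar x_i\Big|^4\le C(1+\E\bar x_1^4)\le C(1+n^2\delta_n).
\]
On $\mathcal E^c$ we use $|\ba^\top\by|\le1$ and \eqref{eq:event}. Altogether $\E|\ba^\top\by|^4\le C(\delta_n+n^{-2})$. Finally, $n^2\delta_n\ge\E\min(1,\xi^4)>0$. \qed

\subsubsection{Proof of Lemma \ref{lem:quad}}

By exchangeability, $\E q=\beta(\one^\top A\one-\tr A)$. Thus $|\E q|\le2n|\beta|=o(n^{-1})$.

For martingale differences $d_k$ and $r\ge2$, Burkholder's inequality \cite{Burkholder} and Minkowski's inequality give $\|\sum_kd_k\|_r^2\le C_r\sum_k\|d_k\|_r^2$. Apply this with $r=5/2$ to the outer and then the inner sum in $n\tilde q=2\sum_kx_k\sum_{i<k}A_{ik}x_i$. The result is
\[
n^2\|\tilde q\|_{5/2}^2\le C\|\xi\|_{5/2}^4\sum_{i<k}|A_{ik}|^2\le Cn .
\]

Put $\Delta_i=A_{ii}-n^{-1}\tr A$ and $\tau=1_{\mathcal E}\,n/\|\bx\|^2-1$. Since $\|\by\|=1$,
\[
q-\tilde q=\sum_i\Delta_iy_i^2+\tau\tilde q+1_{\mathcal E^c}\,\by^\top A^\circ\by .
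\]
As $\sum_i\Delta_i=0$, exchangeability and Lemma \ref{lem:moments}(ii) give
\[
\E\Big|\sum_i\Delta_iy_i^2\Big|^2=\big(\E y_1^4-\E y_1^2y_2^2\big)\sum_i|\Delta_i|^2\le C\delta_n\sum_i|\Delta_i|^2 .
\]
We have $|\tau|\le1$, and $\tau\to0$ in probability by the law of large numbers. Hence $\|\tau\tilde q\|_2\le\|\tau\|_{10}\|\tilde q\|_{5/2}=o(n^{-1/2})$. The third term has $L^2$ norm at most $2\P(\mathcal E^c)^{1/2}$, which is exponentially small. \qed

\subsubsection{Proof of Lemma \ref{lem:diag}}

The law of $B$ is invariant under permutations of the coordinates, so $\E G_{ii}$ does not depend on $i$. The average of $n$ numbers minimizes the sum of squared deviations from them. Therefore
\[
\sum_i|G_{ii}-n^{-1}\tr G|^2\le\sum_i|G_{ii}-\E G_{ii}|^2 .
\]
Let $G^{(j)}$ be the resolvent of $B-\by_j\by_j^\top$, which does not depend on $\by_j$. The Efron--Stein inequality \cite[Section 3.1]{BLM} gives the first bound below, and \eqref{eq:SM} and \eqref{eq:denominator} give the second:
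\[
\E|G_{ii}-\E G_{ii}|^2\le\sum_j\E|G_{ii}-G^{(j)}_{ii}|^2\le\frac{|z|^2}{\eta^2}\sum_j\E\big|(G^{(j)}\by_j)_i\big|^4 .
\]
Each row of $G^{(j)}$ has norm at most $1/\eta$. By Lemma \ref{lem:moments}(ii), applied conditionally on $G^{(j)}$, the right side is at most $Cp\,\delta_n|z|^2\eta^{-6}$. Now sum over $i$. \qed

\subsection{Proof of Proposition \ref{prop:compare}}\label{app:compare}

Take $R=\sum_kY_kY_k^\top$ and $R'=\sum_kY_k'Y_k'^\top$ independent. For $1\le j\le p$, let
\[
B=\sum_{k<j}Y_kY_k^\top+\sum_{k>j}Y_k'Y_k'^\top ,
\]
and let $\by$ be either $Y_j$ or $Y_j'$, with unnormalized row $\bx$. By telescoping over $j$, it suffices to show that the two values of $\E e^{\ii t\tr f(B+\by\by^\top)}$ differ by $o(n^{-1})$, uniformly in $j$.

\medskip\noindent\textbf{I. The effect of one row.}
The Helffer--Sj\"ostrand formula \cite{Davies} gives
\[
f'(\lambda)=\int_{\mathbb C}\frac{\omega(z)}{\lambda-z}\,\dd^2z,\qquad
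\omega(u+\ii v)=\frac{\partial_u+\ii\partial_v}{2\pi}\Big[\chi(v)\sum_{k=0}^{10}f^{(k+1)}(u)\frac{(\ii v)^k}{k!}\Big],
\]
where $\chi\in C_c^\infty(\mathbb R)$ is real, even and equal to one near zero. The function $\omega$ has compact support and satisfies $\omega(\bar z)=\overline{\omega(z)}$ and $|\omega|\le C\eta^{10}$. The integrals in $z$ below are taken with respect to $\dd^2z$ over this support, where $\eta\le|z|\le C$.

Let $G=(B-z)^{-1}$. By \eqref{eq:SM},
\[
\frac{\dd}{\dd s}\tr f(B+s\by\by^\top)=\by^\top f'(B+s\by\by^\top)\by=\int\omega\,\frac{\by^\top G\by}{1+s\,\by^\top G\by}.
\]
Put $m_B=n^{-1}\tr G$ and $q=\by^\top G\by-m_B$. Integration over $s\in[0,1]$ yields
\[
\tr f(B+\by\by^\top)=\tr f(B)+\ell(1),\qquad\text{where}\quad \ell(s)=\int\omega\log(1+m_B+sq).
\]
The logarithm is the principal branch. The function $\ell$ is real, by the symmetry $z\mapsto\bar z$, and $\ell(0)$ depends only on $B$.

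\medskip\noindent\textbf{II. Taylor expansion.}
Let $\mathcal R=\int|\omega|\eta^{-3}|q|^3$. For $s\in[0,1]$ and $k=1,2,3$, the bound \eqref{eq:denominator} and H\"older's inequality give
\[
|\ell^{(k)}(s)|\le C\int|\omega|\eta^{-k}|q|^k\le C\mathcal R^{k/3}.
\]
So the third derivative of $s\mapsto e^{\ii t\ell(s)}$ is $O(\mathcal R)$. With $b=1/(1+m_B)$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
e^{\ii t\tr f(B+\by\by^\top)}
=\Theta\Big[1+\ii t\int\omega bq-\frac{\ii t}2\int\omega b^2q^2-\frac{t^2}2\Big(\int\omega bq\Big)^2\Big]+O(\mathcal R).
\end{equation}
Here $\Theta=e^{\ii t(\tr f(B)+\ell(0))}$ and $b$ depend only on $B$, and they satisfy $|\Theta|=1$ and $|b|\le C/\eta$.

\medskip\noindent\textbf{III. Taking expectations.}
Put $\tilde q=n^{-1}\bx^\top G^\circ\bx$. Apply Lemma \ref{lem:quad} to $A=\eta G$ conditionally on $B$, and then average over $B$ using Lemma \ref{lem:diag}. Uniformly in $j$ and $z$, we obtain
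\begin{gather}
|\E[q\mid B]|\le o(n^{-1})\eta^{-1},\qquad \|\tilde q\|_{5/2}\le Cn^{-1/2}\eta^{-1},\label{eq:first}\\
\E|q-\tilde q|^2\le Cn^2\delta_n^2\,\eta^{-6}+o(n^{-1})\eta^{-2}=o(n^{-1})\eta^{-6}.\label{eq:key}
\end{gather}
The last equality is \eqref{eq:delta}. It is the only step that needs the full strength of \eqref{eq:tail}.

\emph{The linear term} in \eqref{eq:taylor} has expectation $o(n^{-1})$, by \eqref{eq:first}.

\emph{The remainder} also has expectation $o(n^{-1})$. Indeed, $|q|\le2/\eta$ and $|q|\le2\max(|q-\tilde q|,|\tilde q|)$, so
\[
\E|q|^3\le C\eta^{-1}\E|q-\tilde q|^2+C\eta^{-1/2}\E|\tilde q|^{5/2}=o(n^{-1})\eta^{-7},
\]
and $\int|\omega|\eta^{-10}<\infty$.

\emph{In the two quadratic terms} we may replace $q$ by $\tilde q$, with an error $o(n^{-1})$ in expectation. This is because \eqref{eq:first}, \eqref{eq:key} and the Cauchy--Schwarz inequality give
\[
\E|q(z_1)q(z_2)-\tilde q(z_1)\tilde q(z_2)|\le o(n^{-1})\,\eta_1^{-3}\eta_2^{-3}.
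\]
The coordinates of $\bx$ are independent with mean zero and variance one, and $G^\circ$ has zero diagonal. Hence
\[
\E[\tilde q(z_1)\tilde q(z_2)\mid B]=\frac2{n^2}\tr\big(G^\circ(z_1)G^\circ(z_2)\big),
\]
whichever law $\bx$ has. So the expectation of \eqref{eq:taylor} is the same for both choices of $\by$, up to $o(n^{-1})$. \qed

\subsection{Proof of Proposition \ref{prop:gauss}}\label{app:gauss}

Let $Z_j$ be the columns of $Z$, and let $U$ have columns $U_j=Z_j/\|Z_j\|$. Put $\varepsilon_j=\|Z_j\|^2/n-1$ and $D=\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_p)$. Then
\[
\Rg=UU^\top,\qquad W=\Rg+UDU^\top,\qquad \tr D=\tr W-p .
\]
The $\varepsilon_j$ are i.i.d.\ and independent of $U$, with mean zero, variance $2/n$ and $\E\varepsilon_j^{2k}\le C_kn^{-k}$. Taking $k=6$ shows that $\|D\|\le n^{-2/5}$ with probability tending to one. Since $(1-\|D\|)\Rg\le W\le(1+\|D\|)\Rg$, Theorem \ref{thm:wishart}(i) passes from $W$ to $\Rg$.

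Fix a small $d>0$, and let $\Gamma$ be the curve of points at distance $2d$ from $J$, so that $f$ is analytic on and inside $\Gamma$. Let $\Omega$ be the event that the spectrum of $\Rg$ lies within distance $d$ of $J$. It depends only on $U$, and $\P(\Omega)\to1$. On $\Omega$, the matrix $K=U^\top(\Rg-z)^{-1}U$ satisfies $\|K\|\le C$ for $z\in\Gamma$.

Work on $\Omega\cap\{\|D\|\le n^{-2/5}\}$ with $n$ large. For $s\in[0,1]$ the spectrum of $R_s=\Rg+sUDU^\top$ stays inside $\Gamma$, and the resolvent identity gives $U^\top(R_s-z)^{-1}U=K(I+sDK)^{-1}$. Hence
\[
\frac{\dd}{\dd s}\tr f(R_s)=-\frac1{2\pi\ii}\oint_\Gamma f'(z)\tr\big[DK(I+sDK)^{-1}\big]\,\dd z .
\]
Expanding the inverse and integrating in $s$, we get
\begin{equation}\label{eq:radial}
\tr f(W)-\tr f(\Rg)=-\frac1{2\pi\ii}\oint_\Gamma f'(z)\Big[\tr(DK)-\frac12\tr\big((DK)^2\big)\Big]\dd z+O(pn^{-6/5}).
\end{equation}

Fix a nonreal $z\in\Gamma$, and let $G^{(1)}=(\Rg-U_1U_1^\top-z)^{-1}$. By \eqref{eq:SM}, $K_{11}=\zeta/(1+\zeta)$ with $\zeta=U_1^\top G^{(1)}U_1$. Lemma \ref{lem:quad} gives $\zeta-n^{-1}\tr G^{(1)}\to0$ in probability. The first paragraph, with $p-1$ in place of $p$, gives $n^{-1}\tr G^{(1)}\to m(z)$ in probability. Thus
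\[
e_n(z):=\E\big[1_\Omega|K_{11}-\kappa|^2\big]\longrightarrow0,
\]
and $e_n\le C$ on $\Gamma$. By symmetry, $K_{11}$ may be replaced here by any $K_{jj}$.

Averaging first over $D$, we find $\E[1_\Omega|\tr(DK)-\kappa\tr D|^2]=2c_ne_n(z)$. Given $U$, the sum $\tr((DK)^2)=\sum_{j,l}\varepsilon_j\varepsilon_lK_{jl}^2$ has mean $2n^{-1}\sum_jK_{jj}^2$. On $\Omega$, its conditional variance is at most $Cn^{-2}\sum_{j,l}|K_{jl}|^4\le C/n$. So the bracket in \eqref{eq:radial} equals $\kappa\tr D-c\kappa^2$, up to an error whose $L^1$ norm on $\Omega$ is at most
\[
C\big(e_n(z)^{1/2}+n^{-1/2}+|c_n-c|\big).
\]
By dominated convergence on $\Gamma$, this error contributes $o_{\P}(1)$. Finally, $\kappa\tr D-c\kappa^2=-w\tr D/\sqrt c-w^2$, so \eqref{eq:chebyshev} turns \eqref{eq:radial} into
\[
\tr f(W)-\tr f(\Rg)=\frac{\hat f_1}{\sqrt c}\tr D+2\hat f_2+o_{\P}(1).
\]
This is the claim. \qed

\subsection{Proof of Proposition \ref{prop:schott}}\label{app:schott}

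Let $\Sigma=\E\by\by^\top=(n^{-1}-\beta)I+\beta\one\one^\top$. Lemma \ref{lem:moments}(i) gives $\|\Sigma\|\le C/n$. Put $P_j=Y_jY_j^\top-\Sigma$ and $h_{jk}=\tr(P_jP_k)$. Then
\[
\tr R^2=p+p(p-1)\tr\Sigma^2+2(p-1)\sum_j\tr(\Sigma P_j)+T_n,\qquad T_n=2\sum_{j<k}h_{jk}.
\]
Since $\tr P_j=0$, we have $\tr(\Sigma P_j)=\beta\,\one^\top P_j\one$. Its $L^1$ norm is at most
\[
2|\beta|\,\one^\top\Sigma\one=2|\beta|\,(1+n(n-1)\beta)=o(n^{-2}).
\]
This proves $\tr R^2-\E\tr R^2=T_n+o_{\P}(1)$.

\medskip\noindent\textbf{I. The variance.}
As $\E[h_{12}\mid Y_1]=0$, we have $s_n^2=2p(p-1)\E h_{12}^2$. By independence,
\[
\E h_{12}^2=\sum_{i,k,i',k'}\operatorname{Cov}(y_iy_k,y_{i'}y_{k'})^2\ge n\Var(y_1^2)^2+2n(n-1)\Var(y_1y_2)^2 ,
\]
where we kept only the terms with $\{i,k\}=\{i',k'\}$. Here $\Var(y_1^2)=\E y_1^4-n^{-2}$. The identity $\|\by\|^4=1$ and the bound $n\E y_1^4\le Cn\delta_n\to0$ give
\[
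\Var(y_1y_2)=\frac{1-n\E y_1^4}{n(n-1)}-\beta^2=\frac{1+o(1)}{n^2}.
\]
The first bound in \eqref{eq:schott} follows.

\medskip\noindent\textbf{II. The fourth moment.}
We have $h_{12}=(Y_1^\top Y_2)^2-Y_1^\top\Sigma Y_1-Y_2^\top\Sigma Y_2+\tr\Sigma^2$. Hence $|h_{12}|\le2$ and $\E[|h_{12}|\mid Y_1]\le4\|\Sigma\|$. It follows that $\E[h_{12}^2\mid Y_1]\le C/n$, and so $\E h_{12}^2h_{13}^2\le Cn^{-1}\E h_{12}^2$.

Expand $T_n^4$. A product of four factors $h_{jk}$ has mean zero if some index occurs only once. Up to relabeling, the other products are as follows.
\begin{itemize}
\item Two indices: $h_{12}^4$, with mean at most $4\E h_{12}^2$.
\item Three indices: $h_{12}^2h_{13}^2$ and $h_{12}^2h_{13}h_{23}$. Since $2|h_{13}h_{23}|\le h_{13}^2+h_{23}^2$, both have mean at most $Cn^{-1}\E h_{12}^2$.
\item Four indices: $h_{12}^2h_{34}^2$ and $(h_{12}h_{34})(h_{23}h_{14})$. By independence and the Cauchy--Schwarz inequality, both have mean at most $(\E h_{12}^2)^2$.
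\end{itemize}
There are $O(p^k)$ products with $k$ indices. Therefore $\E T_n^4\le C(s_n^2+s_n^4)$. Since $\liminf s_n^2\ge4c^2$, this is at most $Cs_n^4$ for large $n$. \qed

\begin{thebibliography}{99}

\bibitem{BLP} Z.~D. Bai, H.~Li and G.~Pan. Central limit theorem for linear spectral statistics of large dimensional separable sample covariance matrices. \emph{Bernoulli} 25 (2019), 1838--1869.

\bibitem{BS04} Z.~D. Bai and J.~W. Silverstein. CLT for linear spectral statistics of large-dimensional sample covariance matrices. \emph{Ann. Probab.} 32 (2004), 553--605.

\bibitem{BSbook} Z.~D. Bai and J.~W. Silverstein. \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed. Springer, 2010.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{Burkholder} D.~L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.} 1 (1973), 19--42.

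\bibitem{Chatterjee} S.~Chatterjee. A generalization of the Lindeberg principle. \emph{Ann. Probab.} 34 (2006), 2061--2076.

\bibitem{CPW} H.~Chen, G.~Pan and C.~Wang. Phase transition of Schott's statistic for high-dimensional heavy-tailed data. arXiv:2606.12943, 2026.

\bibitem{Davies} E.~B. Davies. The functional calculus. \emph{J. London Math. Soc.} 52 (1995), 166--176.

\bibitem{GHPY} J.~Gao, X.~Han, G.~Pan and Y.~Yang. High dimensional correlation matrices: the central limit theorem and its applications. \emph{J. R. Stat. Soc. Ser. B} 79 (2017), 677--693.

\bibitem{GGM} E.~Gin\'e, F.~G\"otze and D.~M. Mason. When is the Student $t$-statistic asymptotically standard normal? \emph{Ann. Probab.} 25 (1997), 1514--1531.

\bibitem{GLPP} O.~Gu\'edon, A.~Lytova, A.~Pajor and L.~Pastur. The central limit theorem for linear eigenvalue statistics of the sum of independent matrices of rank one. arXiv:1310.2506, 2013.

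\bibitem{HT} U.~Haagerup and S.~Thorbj\o rnsen. A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group. \emph{Ann. of Math.} 162 (2005), 711--775.

\bibitem{HHS} J.~Heiny, X.~Hu and F.~Seo. Non-Gaussian fluctuations for traces of squared sample correlation matrices in high dimensions. arXiv:2608.05871, 2026.

\bibitem{HP} J.~Heiny and N.~Parolya. Log determinant of large correlation matrices under infinite fourth moment. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60 (2024). arXiv:2112.15388.

\bibitem{Jiang} T.~Jiang. The limiting distributions of eigenvalues of sample correlation matrices. \emph{Sankhy\=a} 66 (2004), 35--48.

\bibitem{LLLXZ} Y.~Li, Z.~Lin, Y.~Liu, J.~Xie and H.~Zhao. Staircase phase transitions for the extreme eigenvalues of heavy-tailed sample correlation matrices. arXiv:2610.06731, 2026.

\bibitem{LLXZ} Y.~Li, Z.~Liu, J.~Xie and W.~Zhou. The logarithmic law of sample correlation matrices. arXiv:2603.19800, 2026.

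\bibitem{LPXZ} Y.~Li, G.~Pan, J.~Xie and W.~Zhou. Necessary and sufficient condition for CLT of linear spectral statistics of sample correlation matrices. arXiv:2409.12536, 2024.

\bibitem{LPZZ} Z.~Lin, G.~Pan, H.~Zhao and W.~Zhou. Phase transition for the smallest eigenvalue of high-dimensional sample correlation matrices. arXiv:2609.15731, 2026.

\bibitem{LP} A.~Lytova and L.~Pastur. Central limit theorem for linear eigenvalue statistics of random matrices with independent entries. \emph{Ann. Probab.} 37 (2009), 1778--1840.

\bibitem{Schott} J.~R. Schott. Testing for complete independence in high dimensions. \emph{Biometrika} 92 (2005), 951--956.

\bibitem{Yaskov} P.~Yaskov. Necessary and sufficient conditions for the Marchenko--Pastur theorem. \emph{Electron. Commun. Probab.} 21 (2016).

\bibitem{YZZ} Y.~Yin, S.~Zheng and T.~Zou. Central limit theorem of linear spectral statistics of high-dimensional sample correlation matrices. \emph{Bernoulli} 29 (2023), 984--1006.

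\end{thebibliography}
\end{document}
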